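# Hypocoercivity for infinite-dimensional Langevin dynamics via velocity reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the hypocoercivity theorem of Eisenhuth and Grothaus for non-linear infinite-dimensional Langevin dynamics, including the essential m-dissipativity of the generator $L$ and the explicit rate of convergence. The dynamics is reversible up to a change of sign of the velocity. Because of this symmetry, exponential decay follows in a few lines from the stationary inequality $\|f\|\le K\|Lf\|$. We obtain that inequality by testing against polynomials. The proof needs neither the corrector operator of the Dolbeault–Mouhot–Schmeiser method nor a space-time Poincaré inequality, and it improves the original rate.

## 1 Introduction

We work on the product $W=U\times V$ of two real separable Hilbert spaces. The factors carry centered non-degenerate Gaussian measures $\mu_1,\mu_2$ with covariance operators $Q_1,Q_2$. For a potential $\Phi$ on $U$ with $\int e^{-\Phi}d\mu_1=1$, put $\mu_1^\Phi=e^{-\Phi}\mu_1$ and $\mu^\Phi=\mu_1^\Phi\otimes\mu_2$. Given bounded operators $K_{12}:U\to V$, $K_{21}=K_{12}^*$ and $K_{22}:V\to V$, the Langevin operator acts on cylinder functions by

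$$
\begin{aligned}
Lf={}&\operatorname{tr}[K_{22}D_2^2f]-(v,Q_2^{-1}K_{22}D_2f)_V\\
&+(v,Q_2^{-1}K_{12}D_1f)_V-(u,Q_1^{-1}K_{21}D_2f)_U-(D\Phi(u),K_{21}D_2f)_U .
\end{aligned}\tag{1}
$$

It is the Kolmogorov operator of the formal equation

$$
\begin{aligned}
dU_t&=K_{21}Q_2^{-1}V_t\,dt,\\
dV_t&=-\big(K_{22}Q_2^{-1}V_t+K_{12}Q_1^{-1}U_t+K_{12}D\Phi(U_t)\big)dt+\sqrt{2K_{22}}\,dW_t .
\end{aligned}
$$

The main theorem of Eisenhuth and Grothaus [12, Theorem 6.10] holds under Assumptions 3.1 and 3.2 below, which involve constants $\omega_1,\omega_2,C_1>0$. It states that $L$ is essentially m-dissipative in $L^2(\mu^\Phi)$ and that, for every $\theta_1>1$, the associated semigroup satisfies

$$
\|T_tg-\mu^\Phi(g)\|_{L^2(\mu^\Phi)}\le\theta_1e^{-\theta_2t}\|g-\mu^\Phi(g)\|_{L^2(\mu^\Phi)},\qquad g\in L^2(\mu^\Phi),\ t\ge0,\tag{2}
$$

where

$$
\theta_2=\frac12\,\frac{\theta_1-1}{\theta_1}\,
\frac{\min\{\omega_1,C_1\}\,s}{k\big(1+\frac{k}{2s}\big)+\frac s2},
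\qquad s=\frac{\omega_2}{1+\omega_2},\quad k=1+2\sqrt2+C_1 .\tag{3}
$$

This article gives a simpler proof of that theorem. The construction of an associated process in [12] is a separate result, which is not needed here.

Estimates like (2) belong to the theory of hypocoercivity [19]. In $L^2$ they are usually proved in one of two ways. The first, due to Hérau [16] and Dolbeault, Mouhot and Schmeiser [8], modifies the norm by a corrector operator. Its domain questions were settled in [15]. It is the method of [12] and of the extension [4], and [12] combines it with generation and regularity theorems from [11]. The shortest version known to us is the finite-dimensional one of Fan, Li and Lu [14]. There one constructs the corrector by spectral calculus, bounds it and its products with the parts of the generator, and tunes a small parameter. The second way rests on space-time or flow Poincaré inequalities [1, 5, 9], for which a divergence equation is solved in space and time. It is applied to singular stochastic wave equations in [2].

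The stationary inequality

$$
\|f\|\le K\|Lf\|\qquad\text{whenever }\mu^\Phi(f)=0\tag{4}
$$

is a weaker statement. Bernard, Fathi, Levitt and Stoltz [3] prove bounds of this type directly by Schur complements, using the velocity reversal $Rf(u,v)=f(u,-v)$. In general (4) does not imply decay, as a rotation of the plane shows. Eberle and Lörler [10] show that it governs the time-averaged semigroup, and they pass to the two-point motion to treat the semigroup itself.

Our observation is that for Langevin dynamics (4) suffices. The operator $RL$ is symmetric, a fact used in [17] to study small eigenvalues, and therefore

$$
\langle RT_tf,T_tf\rangle=\langle RT_{2t}f,f\rangle .
$$

The left side equals $\|T_tf\|^2$ up to an error controlled by the dissipation. The right side is linear in the solution, so (4) bounds its time integral. To our knowledge this deduction is new.

The other ingredients are adapted from earlier work. The test function used for (4) is that of [8, 16], and it is estimated by Bochner's inequality, as in [6, 11]. The Neumann series argument for dense ranges comes from [11]. We run it on polynomials, whose invariance under Ornstein–Uhlenbeck operators is classical [18], so that linear algebra replaces the finite-dimensional generation theorems. All these steps are proved below. We quote only textbook facts, such as the Lumer–Phillips theorem and the density of polynomials in Gaussian $L^2$-spaces.

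Section 2 fixes notation. Section 3 contains the assumptions, integration by parts and two density statements. Section 4 gives the abstract argument, Section 5 applies it, and Section 6 treats scalar friction. The results are the following.

- For a contraction semigroup with a reversal symmetry and dissipation on the odd part, (4) implies exponential decay (Theorem 4.1).
- The Langevin operator is essentially m-dissipative and satisfies (4) (Propositions 3.6 and 5.3).
- Estimate (2) holds with an explicit rate larger than (3) (Theorem 5.4).

## 2 Notations

Let $(d_i)$ and $(e_i)$ be orthonormal bases of eigenvectors of $Q_1$ and $Q_2$, with decreasing eigenvalues $(\lambda_i)$ and $(\nu_i)$. The spans of their first $n$ elements are $U_n$ and $V_n$. The coordinates

$$
x_i=\lambda_i^{-1/2}(u,d_i)_U,\qquad y_i=\nu_i^{-1/2}(v,e_i)_V
$$

are independent standard Gaussian variables under $\mu=\mu_1\otimes\mu_2$. We write $D_1,D_2$ for the gradients in $u,v$, and $\nabla_x,\nabla_y$ for those in $x,y$. For functions of $u$ alone we write $D$ and $\nabla$.

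A cylinder function is a smooth function of $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ for some $n$. We use three spaces of them:

- $\mathcal FC_b^\infty$, where the function and each derivative are bounded;
- $\mathcal C$, where the function and each derivative grow at most polynomially;
- $\mathcal P$, the polynomials.

The subspaces of functions independent of $y$ are $\mathcal FC_b^\infty(U)$, $\mathcal C_U$ and $\mathcal P_U$, and $\mathcal FC_b^\infty(V)$ is defined analogously. The spaces $\mathcal P$ and $\mathcal P_U$ are dense in $L^2(\mu)$ and $L^2(\mu_1)$.

Throughout, $\Phi:U\to(-\infty,\infty]$ is measurable, bounded from below and normalized by $\int e^{-\Phi}d\mu_1=1$. It belongs to $W^{1,2}(U,\mu_1)$, the domain of the closure of $(D,\mathcal FC_b^\infty(U))$ in $L^2(\mu_1)$.

The inner product and norm of $L^2(\mu^\Phi)$, also for vector-valued functions, are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A subscript $0$ on a norm, inner product or operator means that $\Phi$ is replaced by $0$. Finally,

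$$
\Pi f(u)=\int_Vf(u,v)\,d\mu_2(v),\qquad Rf(u,v)=f(u,-v).
$$

Thus $\Pi$ is an orthogonal projection, $R$ is a symmetric involution, and $R\Pi=\Pi R=\Pi$.

## 3 Assumptions and preliminaries

The hypotheses are those of [12, Assumptions 3.4 and 3.10]. They are in force everywhere except in Section 4.

**Assumption 3.1**

(i) $K_{22}$ is symmetric and non-negative, $K_{12}$ is injective and $K_{21}=K_{12}^*$.

(ii) For infinitely many $n$, called *admissible*, we have $K_{22}V_n\subset V_n$, $K_{12}U_n\subset V_n$ and $K_{21}V_n\subset U_n$.

(iii) There is $c_K<\infty$ with $\|K_{21}v\|_U^2\le c_K(K_{22}v,v)_V$ for all $v\in V$.

(iv) $\beta:=\|D\Phi\|_{L^\infty(\mu_1)}<\infty$.

We always take $n$ admissible and so large that the cylinder functions at hand depend only on the first $n$ coordinates. Define the $n\times n$ matrices $\Gamma,B$ and the vector $\nabla\Phi$ by

$$
\Gamma_{ij}=\frac{(K_{22}e_j,e_i)_V}{\sqrt{\nu_i\nu_j}},\qquad
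B_{ij}=\frac{(K_{12}d_j,e_i)_V}{\sqrt{\nu_i\lambda_j}},\qquad
(\nabla\Phi)_i=\sqrt{\lambda_i}\,(D\Phi,d_i)_U .
$$

Then $\Gamma$ is symmetric and non-negative, $B$ is invertible, and $|\nabla\Phi|\le\kappa:=\sqrt{\lambda_1}\,\beta$ almost everywhere. For vector fields $X,Y$ put

$$
\delta_1X=(x+\nabla\Phi)\cdot X-\operatorname{div}_xX,\qquad \delta_2Y=y\cdot Y-\operatorname{div}_yY .
$$

Since $\nabla_x=Q_1^{1/2}D_1$ and $\nabla_y=Q_2^{1/2}D_2$, formula (1) becomes

$$
\begin{aligned}
Lf&=\operatorname{tr}[\Gamma\nabla_y^2f]-y\cdot\Gamma\nabla_yf+y\cdot B\nabla_xf-(x+\nabla\Phi)\cdot B^T\nabla_yf\\
&=-\delta_2(\Gamma\nabla_yf)+\delta_2(B\nabla_xf)-\delta_1(B^T\nabla_yf).
\end{aligned}\tag{5}
$$

The mixed second derivatives cancel in the last line. For $\varphi\in\mathcal C_U$ we set

$$
M_\varphi=B\,\nabla^2\varphi\,B^T,\qquad
N\varphi=-\delta_1(B^TB\nabla\varphi)=\operatorname{tr}M_\varphi-(x+\nabla\Phi)\cdot B^TB\nabla\varphi .
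$$

**Assumption 3.2**

(i) $\beta^2<1/(4\lambda_1)$, that is, $\kappa<1/2$.

(ii) $\Phi$ is convex and lower semicontinuous.

(iii) There is $\omega_1>0$ such that, for all $f\in\mathcal FC_b^\infty(V)$,
$$\int_V(K_{22}Df,Df)_V\,d\mu_2\ge\omega_1\int_V(f-\mu_2(f))^2d\mu_2 .$$

(iv) There is $\omega_2>0$ such that, for all $\varphi\in\mathcal FC_b^\infty(U)$,
$$\|Q_2^{-1/2}K_{12}D\varphi\|^2\ge\omega_2\|\varphi-\mu_1^\Phi(\varphi)\|^2 .$$

(v) There is $C_1>0$ such that, for all $\varphi\in\mathcal FC_b^\infty(U)$,
$$\|Q_2^{-1/2}K_{22}Q_2^{-1}K_{12}D\varphi\|\le C_1\|\varphi-N\varphi\| .$$

In coordinates, the integrand on the left of (iii) is $\Gamma\nabla_yf\cdot\nabla_yf$. The left sides of (iv) and (v) are $\|B\nabla\varphi\|^2$ and $\|\Gamma B\nabla\varphi\|$. Item (v) is the corresponding hypothesis of [12] restricted to functions of $u$, see Remark 5.2.

**Remark 3.3** Let $f\in\mathcal C$, and let $\chi$ be smooth, compactly supported and equal to $1$ near the origin. The functions $\chi(\cdot/j)f\in\mathcal FC_b^\infty$ and their derivatives up to order two converge pointwise to those of $f$, under a common polynomial bound. Both $e^{-\Phi}$ and $\nabla\Phi$ are bounded, so dominated convergence applies. Hence the graphs of $(L,\mathcal FC_b^\infty)$ and $(L,\mathcal C)$ have the same closure. Cutting off only in $x$ or only in $y$, we see that (iii)–(v) extend to the corresponding functions in $\mathcal C$.

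**Lemma 3.4** *Let $\varphi,X_1,\dots,X_n\in\mathcal C_U$ depend only on $x\in\mathbb R^n$. Then*

$$
\langle\nabla\varphi,X\rangle=\langle\varphi,\delta_1X\rangle,\qquad
\|\delta_1X\|^2\ge\|X\|^2+\int\sum_{i,j}\partial_iX_j\,\partial_jX_i\,d\mu_1^\Phi .\tag{6}
$$

**Proof** Let $\gamma_n$ be the standard Gaussian measure on $\mathbb R^n$. First replace $\mu_1^\Phi$ by $e^{-\Psi}\gamma_n$ and $\nabla\Phi$ by $\nabla\Psi$, where $\Psi$ is smooth, convex and bounded from below, with bounded gradient and Hessian. The identity is then ordinary integration by parts. Moreover,
$$\partial_i\delta_1X=\delta_1(\partial_iX)+X_i+(\nabla^2\Psi\,X)_i .$$
Integrating by parts twice gives

$$
\|\delta_1X\|^2=\langle X,\nabla\delta_1X\rangle
=\sum_i\langle\nabla X_i,\partial_iX\rangle+\|X\|^2+\langle X,\nabla^2\Psi\,X\rangle ,
$$

and the last term is non-negative.

In general write $u=(x,z)$ with $z\in U_n^\perp$, so that $\mu_1$ is the product of $\gamma_n$ and the law of $z$. Approximate $\Phi$ in $W^{1,2}(U,\mu_1)$ by cylinder functions and pass to a subsequence. By Fubini's theorem, for almost every $z$ the function $\Phi(\cdot,z)$ has weak gradient $\nabla\Phi(\cdot,z)$, bounded by $\kappa$. It is convex and finite almost everywhere, hence finite everywhere.

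Its mollifications $\Psi_\varepsilon$ are of the type just treated, with $\Psi_\varepsilon\ge\inf\Phi$ and $|\nabla\Psi_\varepsilon|\le\kappa$. Also $\Psi_\varepsilon\to\Phi(\cdot,z)$ and $\nabla\Psi_\varepsilon\to\nabla\Phi(\cdot,z)$ almost everywhere. No second derivative of the potential occurs in (6), so we may let $\varepsilon\to0$ by dominated convergence and then integrate over $z$. □

**Corollary 3.5** *For $f,g\in\mathcal C$ and $\varphi\in\mathcal C_U$,*

$$
\langle Lf,1\rangle=0,\qquad -\langle Lf,f\rangle=\langle\Gamma\nabla_yf,\nabla_yf\rangle,\qquad \langle Lf,Rg\rangle=\langle Lg,Rf\rangle,\tag{7}
$$

$$
\langle N\varphi,1\rangle=0,\qquad-\langle N\varphi,\varphi\rangle=\|B\nabla\varphi\|^2,\qquad
\|N\varphi\|^2\ge\|B^TB\nabla\varphi\|^2+\int\operatorname{tr}[M_\varphi^2]\,d\mu_1^\Phi .\tag{8}
$$

*The same holds with $\Phi$ replaced by $0$.*

**Proof** By (5), (6) and Gaussian integration by parts in $y$,

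$$
\langle Lf,g\rangle=-\langle\Gamma\nabla_yf,\nabla_yg\rangle+\langle B\nabla_xf,\nabla_yg\rangle-\langle\nabla_yf,B\nabla_xg\rangle .
$$

Take $g=1$ and $g=f$ for the first two identities in (7). Since $\nabla_yR=-R\nabla_y$ and $\nabla_xR=R\nabla_x$,

$$
\langle Lf,Rg\rangle=\langle\Gamma\nabla_yf,R\nabla_yg\rangle-\langle B\nabla_xf,R\nabla_yg\rangle-\langle\nabla_yf,RB\nabla_xg\rangle ,
$$

which is symmetric in $f$ and $g$. For (8), apply (6) to $X=B^TB\nabla\varphi$ and note that $\operatorname{tr}[(B^TB\nabla^2\varphi)^2]=\operatorname{tr}[M_\varphi^2]$. Items (iii)–(v) of Assumption 3.2 were not used, so the argument also covers the zero potential. □

**Proposition 3.6**

*(i) The closure $(L,D(L))$ of $(L,\mathcal FC_b^\infty)$ generates a strongly continuous contraction semigroup $(T_t)_{t\ge0}$ on $L^2(\mu^\Phi)$.*

*(ii) $N\mathcal P_U$ is dense in the space of mean-zero functions in $L^2(\mu_1^\Phi)$.*

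**Proof** Both parts follow from one observation. Let $\mathcal Q$ be $\mathcal P$ or $\mathcal P_U$. Let $G:\mathcal Q\to\mathcal Q$ be linear and injective, and suppose that for each admissible $n$ and each $d$ it preserves the polynomials of degree at most $d$ in the first $n$ coordinates. These spaces are finite-dimensional, so $G$ is bijective.

Let $E$ be a linear map from $\mathcal Q$ to the corresponding Gaussian $L^2$-space, with

$$
\|Ep\|_0\le q\|Gp\|_0\quad\text{for some }q<1\text{ and all }p\in\mathcal Q.\tag{9}
$$

Then $EG^{-1}$ extends to an operator of norm at most $q$ on that space, and $I+EG^{-1}$ is invertible. Hence $(G+E)\mathcal Q=(I+EG^{-1})\mathcal Q$ is dense there. As $e^{-\Phi}$ is bounded, it is also dense in $L^2(\mu^\Phi)$ or $L^2(\mu_1^\Phi)$, respectively.

(i) Take $G=\alpha-L_0$ with $\alpha>\beta^2c_K/2$, and $Ep=(D\Phi,K_{21}D_2p)_U$. Then $G+E=\alpha-L$. By (7), $L_0$ is dissipative, so $G$ is injective. Assumption 3.1(iii) and (7) give

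$$
\|Ep\|_0^2\le-\beta^2c_K\langle L_0p,p\rangle_0\le\frac{\beta^2c_K}{2\alpha}\|(\alpha-L_0)p\|_0^2 ,
$$

which is (9). Thus $(L,\mathcal C)$ is densely defined and dissipative, and $\alpha-L$ has dense range. By the Lumer–Phillips theorem [13, Theorem II.3.15], the closure of such an operator generates a contraction semigroup. Remark 3.3 completes the proof of (i).

(ii) Take $Gp=\mu_1(p)-N_0p$ and $Ep=\nabla\Phi\cdot B^TB\nabla p$. Then $(G+E)p=\mu_1(p)-Np$. By (8),

$$
\|Gp\|_0^2=\mu_1(p)^2+\|N_0p\|_0^2\ge\mu_1(p)^2+\|B^TB\nabla p\|_0^2 .
$$

So $G$ is injective and (9) holds with $q=\kappa$. The functions $\mu_1(p)-Np$ are therefore dense in $L^2(\mu_1^\Phi)$. Their orthogonal projections onto the mean-zero functions are $-Np$. □

## 4 Hilbert space hypocoercivity by reversal

In this section $H$ is any real Hilbert space, and $(T_t)_{t\ge0}$ is a strongly continuous contraction semigroup on $H$ with generator $(L,D(L))$. Let $R$ be a symmetric operator on $H$ with $\|R\|\le1$, and let $a,K>0$. We assume the following for all $f,g\in D(L)$.

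**(R1)** (Reversal symmetry) $\langle Lf,Rg\rangle=\langle Lg,Rf\rangle$.

**(R2)** (Dissipation of the odd part) $\|f\|^2-\langle Rf,f\rangle\le-2a\langle Lf,f\rangle$.

**(R3)** (Stationary inequality) $\|f\|\le K\|Lf\|$.

**Theorem 4.1** *Assume (R1)–(R3) and put $\tau=a+K/2$. Then for all $\theta_1>1$, $f\in H$ and $t\ge0$,*

$$
\|T_tf\|\le\theta_1\exp\Big(-\frac{1-\theta_1^{-2}}{2\tau}\,t\Big)\|f\| .
$$

**Proof** By density we may take $f\in D(L)$. Write $f_t=T_tf$. By (R1), the function $\sigma\mapsto\langle Rf_{t+\sigma},f_{t-\sigma}\rangle$ has derivative zero on $[0,t]$. Hence $\langle Rf_t,f_t\rangle=\langle Rf_{2t},f\rangle$, and (R2) gives

$$
\|f_t\|^2\le\langle Rf_{2t},f\rangle-a\frac{d}{dt}\|f_t\|^2 .
$$

Integrate over $[0,T]$ and apply (R3) to $h=\int_0^{2T}f_t\,dt$, for which $Lh=f_{2T}-f$. This yields

$$
\int_0^T\|f_t\|^2dt\le\tfrac12\langle Rh,f\rangle+a\|f\|^2\le\frac K2\|f_{2T}-f\|\,\|f\|+a\|f\|^2 .
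$$

The right side is bounded in $T$ and $\|f_t\|$ is non-increasing, so $f_t\to0$. Letting $T\to\infty$, we obtain

$$
\int_0^\infty\|f_t\|^2dt\le\tau\|f\|^2 .\tag{10}
$$

The remaining step is the classical one of Datko [7]. For $b>0$ let $F(t)=b\|f_t\|^2+\int_t^\infty\|f_\sigma\|^2d\sigma$. By (10) applied to $f_t$, we have $F(t)\le(b+\tau)\|f_t\|^2$. Thus $F'(t)\le-\|f_t\|^2\le-F(t)/(b+\tau)$, and

$$
b\|f_t\|^2\le F(t)\le(b+\tau)\,e^{-t/(b+\tau)}\|f\|^2 .
$$

Choose $b=\tau/(\theta_1^2-1)$. □

## 5 Hypocoercivity of the Langevin dynamics

We return to the Langevin operator and put

$$
c=C_1\,\frac{1+\omega_2}{\omega_2}.
$$

Applying Assumption 3.2(iii) to $f(u,\cdot)$ and using (7), we get

$$
\omega_1\|f-\Pi f\|^2\le-\langle Lf,f\rangle,\qquad f\in\mathcal C.\tag{11}
$$

This will give (R2). To prove (R3) we test against $L\varphi$ with $\varphi\in\mathcal C_U$.

**Lemma 5.1** *Let $\varphi\in\mathcal C_U$. Then $L\varphi\in\mathcal C$ and $L^2\varphi=N\varphi+\eta$, where $\Pi\eta=0$. Moreover,*

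$$
\|L\varphi\|\le\omega_2^{-1/2}\|N\varphi\|,\qquad\|\eta\|\le\sqrt{2+c^2}\,\|N\varphi\| .
$$

**Proof** We may assume that $\varphi$ has mean zero. By Assumption 3.2(iv) and (8),
$$\omega_2\|\varphi\|^2\le\|B\nabla\varphi\|^2\le\|N\varphi\|\,\|\varphi\|.$$
Hence $\|\varphi\|\le\omega_2^{-1}\|N\varphi\|$. Together with Assumption 3.2(v), this gives

$$
\|B\nabla\varphi\|\le\omega_2^{-1/2}\|N\varphi\|,\qquad\|\Gamma B\nabla\varphi\|\le c\,\|N\varphi\| .\tag{12}
$$

By (5), $L\varphi=y\cdot B\nabla\varphi$, which lies in $\mathcal C$ and has norm $\|B\nabla\varphi\|$. Applying (5) once more gives

$$
L^2\varphi=N\varphi+\eta,\qquad \eta=\big(y\cdot M_\varphi y-\operatorname{tr}M_\varphi\big)-y\cdot\Gamma B\nabla\varphi .\tag{13}
$$

For fixed $x$, both terms of $\eta$ have mean zero in $y$. The first is even in $y$, and diagonalizing $M_\varphi$ shows that its variance is $2\operatorname{tr}[M_\varphi^2]$. The second is odd, hence orthogonal to the first. By (8) and (12),

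$$
\|\eta\|^2=2\int\operatorname{tr}[M_\varphi^2]\,d\mu_1^\Phi+\|\Gamma B\nabla\varphi\|^2\le(2+c^2)\|N\varphi\|^2 .\qquad\square
$$

**Remark 5.2** In [12], Assumption 3.2(v) is imposed for all $f\in\mathcal FC_b^\infty$, with $\Pi f$ in place of $\varphi$ on the left and $C_1\|f-PA_\Phi^2Pf\|$ on the right. Here $Pf=\Pi f-\mu^\Phi(f)$, and $-A_\Phi$ is the closure of the operator (5) with $\Gamma=0$. For $f=\varphi\in\mathcal FC_b^\infty(U)$, Remark 3.3 and (13) with $\Gamma=0$ give $PA_\Phi^2P\varphi=N\varphi$. So the hypothesis of [12] implies ours with the same $C_1$.

**Proposition 5.3** *Every $f\in\mathcal C$ with $\mu^\Phi(f)=0$ satisfies*

$$
\|f\|\le K\|Lf\|,\qquad K=\frac{2}{\sqrt{\omega_2}}+\frac{3+c^2}{\omega_1}.
$$

**Proof** Write $f=\rho+r$ with $\rho=\Pi f$. Then $Rf=\rho+Rr$ and $\Pi Rr=0$. For $\varphi\in\mathcal P_U$, the symmetry in (7) and Lemma 5.1 give

$$
\langle Lf,RL\varphi\rangle=\langle L^2\varphi,Rf\rangle=\langle N\varphi,\rho\rangle+\langle\eta,Rr\rangle .
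$$

Consequently

$$
|\langle N\varphi,\rho\rangle|\le\Big(\omega_2^{-1/2}\|Lf\|+\sqrt{2+c^2}\,\|r\|\Big)\|N\varphi\| .
$$

Since $\rho$ has mean zero, Proposition 3.6(ii) shows that $\|\rho\|$ is at most the expression in brackets. Now $\|f\|^2=\|\rho\|^2+\|r\|^2$, and $\omega_1\|r\|^2\le\|Lf\|\,\|f\|$ by (11). The triangle inequality in $\mathbb R^2$ and Young's inequality yield

$$
\|f\|\le\frac{\|Lf\|}{\sqrt{\omega_2}}+\sqrt{3+c^2}\,\|r\|
\le\frac{\|Lf\|}{\sqrt{\omega_2}}+\frac{3+c^2}{2\omega_1}\|Lf\|+\frac12\|f\| .\qquad\square
$$

**Theorem 5.4** *Under Assumptions 3.1 and 3.2, the operator $(L,\mathcal FC_b^\infty)$ is essentially m-dissipative in $L^2(\mu^\Phi)$. Put*

$$
\tau=\frac1{\sqrt{\omega_2}}+\frac{5+c^2}{2\omega_1}.
$$

*Then for all $\theta_1>1$, $g\in L^2(\mu^\Phi)$ and $t\ge0$,*

$$
\|T_tg-\mu^\Phi(g)\|\le\theta_1\exp\Big(-\frac{1-\theta_1^{-2}}{2\tau}\,t\Big)\|g-\mu^\Phi(g)\| .\tag{14}
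$$

*In particular, (2) holds with the constant $\theta_2$ in (3).*

**Proof** The first assertion is Proposition 3.6(i). Since $L1=0$ and $\langle Lf,1\rangle=0$ on $D(L)$, the semigroup fixes constants and preserves the space $H$ of mean-zero functions. The operator $R$ also preserves $H$. Subtracting means from an approximating sequence shows that $\mathcal C\cap H$ is a core for the generator on $H$.

The conditions (R1)–(R3) pass to limits in the graph norm, so it suffices to check them on $\mathcal C\cap H$. Condition (R1) is part of (7), and (R3) is Proposition 5.3. With $r=f-\Pi f$, inequality (11) gives

$$
\|f\|^2-\langle Rf,f\rangle=\|r\|^2-\langle Rr,r\rangle\le2\|r\|^2\le-\frac2{\omega_1}\langle Lf,f\rangle .
$$

This is (R2) with $a=1/\omega_1$. As $a+K/2=\tau$, Theorem 4.1 applied to $g-\mu^\Phi(g)$ proves (14).

It remains to compare the rates. Let $m=\min\{\omega_1,C_1\}$. The denominator in (3) equals $(k+s)^2/(2s)$, so

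$$
\theta_2=(1-\theta_1^{-1})\,\frac{m}{(1+k/s)^2}.
$$

We have $c=C_1/s$ and $2/\sqrt{\omega_2}\le1+1/\omega_2=1/s$. Since also $s<1$,

$$
2\tau m\le c+5+c^2<(3+c)^2\le(1+k/s)^2 .
$$

Together with $1-\theta_1^{-2}>1-\theta_1^{-1}$, this shows that the rate in (14) exceeds $\theta_2$. □

**Remark 5.5** The abstract result [12, Theorem 5.2] has the prefactor $1/4$, while [12, Theorem 6.10] is stated with $1/2$. Formula (3) is the larger of the two rates. Our proof does not use lower semicontinuity of $\Phi$, and it needs only $\kappa<1$ in place of $\kappa<1/2$.

## 6 Example

In the setting above, let $K_{22}=\gamma Q_2$ with $\gamma>0$, so that $\Gamma=\gamma I$. The Gaussian Poincaré inequality allows $\omega_1=\gamma$. Assumption 3.2(v) entered the proof of (14) only through the second inequality in (12). That inequality now follows from the first one, with $c=\gamma/\sqrt{\omega_2}$. Therefore (14) holds with

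$$
2\tau=\frac5\gamma+\frac2{\sqrt{\omega_2}}+\frac\gamma{\omega_2}.
$$

For $\gamma=\sqrt{5\omega_2}$ the rate is $(1-\theta_1^{-2})\sqrt{\omega_2}/(2+2\sqrt5)$. This is the square-root dependence on the Poincaré constant known in finite dimensions from [5, 14], whereas (3) is at most $\omega_2^2$.
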